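\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\CC}{\mathsf C}
\newcommand{\MM}{\mathsf M}
\newcommand{\NN}{\mathsf N}
\newcommand{\dos}{\mathrm{dos}}
\newcommand{\spe}{\mathrm{sp}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Mixed spectral types]{Mixed spectral types for tridiagonal and continuum square Fibonacci Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the Lebesgue decomposition of the density of states measure of the square tridiagonal Fibonacci Hamiltonian for every pair of parameters. This identifies the parameters for which the measure is mixed and confirms a conjecture of Fillman, Takahashi and Yessen. We also find the absolutely continuous and singular continuous subspaces of the operator itself, for all parameters and almost all phases. The two types coexist on an open set of parameters, and the second can be embedded in the first. The continuum model has purely absolutely continuous spectrum at high energies whatever the potential pieces, although at large coupling the bottom of its spectrum is purely singular continuous.
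\end{abstract}

\maketitle

\section{Introduction}

Separable operators built from the Fibonacci sequence are among the few models of higher-dimensional quasicrystals that can be analyzed rigorously. In the tridiagonal and continuum versions the local dimension of the one-dimensional spectrum varies with the energy, so a single operator can behave differently in different parts of its spectrum. Fillman, Takahashi and Yessen \cite{FTY} used this to find an open set of parameters for which the spectrum of the square Hamiltonian contains both an interval and a Cantor piece. For almost every pair of parameters in this set, they showed that the density of states measure has both an absolutely continuous and a singular continuous component, and they conjectured that no pair need be excluded. Here we compute the two components for all parameters, first for the density of states and then for the operator itself.

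\subsection{Models and main results}

Let $\alpha=(\sqrt5-1)/2$ and $\omega_n=\chi_{[1-\alpha,1)}(n\alpha+\theta \bmod 1)$, with the phase $\theta$ uniformly distributed. For $\lambda=(\p,\q)$ in
\[
\mathcal R^*=\{(\p,\q)\in\R^2:\p\ne0\}\setminus\{(\pm1,0)\},
\]
the \emph{tridiagonal model} acts on $\ell^2(\Z)$ by
\[
(H_\lambda\phi)_n=p_{n+1}\phi_{n+1}+p_n\phi_{n-1}+q_n\phi_n,\qquad p_n=1+(\p-1)\omega_n,\quad q_n=\q\omega_n .
\]
The two omitted parameters give the free operator up to unitary equivalence. Given distinct real functions $u_0,u_1\in L^2[0,1)$, the \emph{continuum model} is the Schr\"odinger operator on $L^2(\R)$ whose potential on $[n,n+1)$ is $u_{\omega_n}(\cdot-n)$. We call the site $n$, respectively the interval $[n,n+1)$, the $n$th \emph{cell}.

In both models the spectrum $\Sigma$ does not depend on $\theta$. Let $T_0,T_1$ be the transfer matrices across the two kinds of cell, and put
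\[
V(E)=\tfrac14\bigl(\tr(T_0T_1T_0^{-1}T_1^{-1})-2\bigr).
\]
This function is nonnegative on $\Sigma$. In the tridiagonal model it equals
\begin{equation}\label{eq:V}
V_\lambda(E)=\frac{\q(\p^2-1)E+\q^2+(\p^2-1)^2}{4\p^2}.
\end{equation}

For $V>0$ let $d_\dos(V)$ be the dimension of the density of states measure of $H_{(1,2\sqrt V)}$. It tends to $1$ as $V\to0$ \cite{DG12} and to $0$ as $V\to\infty$ \cite{DEGT}. Let $d_\spe(V)$ be the almost sure dimension of the spectral measures of the same operator; we show in Section~\ref{s:spec} that it exists. With $d_\dos(0)=d_\spe(0)=1$, both functions are continuous on $[0,\infty)$, and $0<d_\spe\le d_\dos\le1$.

Take $N\ge2$ operators $H_1,\dots,H_N$ of the same model, with independent phases, spectra $\Sigma_i$ and invariants $V_i$. Let $H_i$ act on the $i$th variable, and set $\mathbf H=H_1+\dots+H_N$. The square Hamiltonian is the case $N=2$. For $\mathbf E\in\boldsymbol\Sigma=\Sigma_1\times\dots\times\Sigma_N$ put
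\[
\mathsf s(\mathbf E)=\sum_iE_i,\qquad D_\dos(\mathbf E)=\sum_id_\dos(V_i(E_i)),\qquad D_\spe(\mathbf E)=\sum_id_\spe(V_i(E_i)).
\]
The density of states measure of $\mathbf H$ is $d\mathbf k=\mathsf s_*\nu$, where $\nu=dk_1\times\dots\times dk_N$ is the product of the one-dimensional ones.

\begin{thm}\label{t:dos}
For all $\lambda_1,\dots,\lambda_N\in\mathcal R^*$,
\[
(d\mathbf k)_{\rm ac}=\mathsf s_*\bigl(\nu|_{\{D_\dos>1\}}\bigr),\qquad
(d\mathbf k)_{\rm sc}=\mathsf s_*\bigl(\nu|_{\{D_\dos\le1\}}\bigr).
\]
Both components are nonzero if and only if $\min_{\boldsymbol\Sigma}D_\dos<1<\max_{\boldsymbol\Sigma}D_\dos$.
\end{thm}

\begin{rem}
The absolute continuity statements of Damanik, Gorodetski and Solomyak \cite{DGS}, of Damanik and Gorodetski \cite{DG18} (both for $\p=1$), and of \cite{FTY} hold for almost every parameter. Algom, Rodriguez Hertz and Wang \cite{ARW} recently proved that the convolution of two $C^2$ self-conformal measures is absolutely continuous if their dimensions add up to more than one and one of the systems is not conjugate to a linear one. Their theorem does not apply here. The stable holonomies of the trace map are only known to be $C^{1+\epsilon}$, and when $V_\lambda$ is not constant $dk_\lambda$ is not even exact dimensional. We do use their idea, found independently by Jin and Sahlsten \cite{JS}, of estimating Littlewood--Paley pieces in $L^1$ after passing to small cylinders.
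\end{rem}

Absolute continuity of the density of states does not imply that there is any absolutely continuous spectrum. The spectral type is governed by $d_\spe$. Let $\mathbf P$ be the joint spectral resolution of $H_1,\dots,H_N$.

\begin{thm}\label{t:spec}
In both models, for all parameters and almost all phases, $\mathbf H$ has no eigenvalues, and
\[
P_{\rm ac}(\mathbf H)=\mathbf P(\{D_\spe>1\}),\qquad P_{\rm sc}(\mathbf H)=\mathbf P(\{D_\spe\le1\}).
\]
\end{thm}

These two theorems yield the following mixed regimes.

\begin{thm}\label{t:mixed}
Consider the tridiagonal model with $N=2$.
\begin{enumerate}
\item There is an open set $\mathcal U\subset\mathcal R^*$, containing $(\p,(\p^2-1)\p^{-\alpha})$ for all large $\p$, with the following property. For all $\lambda_1,\lambda_2\in\mathcal U$, the measure $d\mathbf k$ and, almost surely, the operator $\mathbf H$ are purely absolutely continuous near the bottom of the spectrum and purely singular continuous near the top.
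\item There is a nonempty open set of $(\p,\q)$ such that, for $\lambda_1=(\p,\q)$ and $\lambda_2=(\p,-\q)$, almost surely $0$ lies both in $\sigma_{\rm sc}(\mathbf H)$ and in the interior of $\sigma_{\rm ac}(\mathbf H)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{t:cont}
In the continuum model, for every $N\ge2$ and every choice of potential pieces, there is $E_*$ such that almost surely $\mathbf H$ is purely absolutely continuous on $(E_*,\infty)$. If in each factor $u_0=0$ and $u_1$ is a sufficiently large constant, then almost surely $\mathbf H$ is purely singular continuous near the bottom of its spectrum.
\end{thm}

\begin{rem}
Theorem~\ref{t:mixed}(1) contains the conjecture of \cite[Remark~1.5]{FTY}. Theorem~\ref{t:cont} is the counterpart, for the spectral type, of the results of \cite{FTY,DFG21} on intervals, half-lines and Cantor sets in the continuum spectrum. We do not determine exactly which spectra contain intervals, and we do not know what happens at exceptional phases.
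\end{rem}

\section{Proof of Theorems \ref{t:dos}, \ref{t:spec}, \ref{t:mixed}, and \ref{t:cont}}

We first show that the trace map is nonlinear on every level surface. This spreads out the lengths of cylinders of a given shape, and averaging over the lengths replaces the average over parameters used in \cite{DGS,FTY}. The constants $C,c>0$ and $\vartheta\in(0,1)$ may change from line to line, and $\asymp$ means comparability up to such constants.

\subsection{Background}

Put $\beta=\alpha^{-2}$ and define words by $F_{-1}=0$, $F_0=1$, $F_{l+1}=F_lF_{l-1}$. Transfer matrices act on the Cauchy data $(p_n\phi_n,\phi_{n-1})$, respectively $(\phi(n),\phi'(n))$. In the tridiagonal model,
\[
T_0=\begin{pmatrix}E&-1\\1&0\end{pmatrix},\qquad T_1=\begin{pmatrix}(E-\q)/\p&-\p\\1/\p&0\end{pmatrix}.
\]
Let $M_l$ be the transfer matrix across $F_l$, and $t_l=\frac12\tr M_l$. Then $M_{l+1}=M_{l-1}M_l$ and $(t_l,t_{l-1},t_{l-2})=f^l(\ell(E))$, where
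\[
f(x,y,z)=(2xy-z,x,y),\qquad \ell=\tfrac12(\tr T_1,\tr T_0,\tr T_1T_0^{-1}).
\]
(The line used in \cite{FTY,Y} becomes ours under $(\p,\q,E)\mapsto(1/\p,\q/\p,E/\p)$.) The map $f$ preserves the surfaces $S_V=\{x^2+y^2+z^2-2xyz-1=V\}$, and $\ell(E)\in S_{V(E)}$. We work with $g=f^2$, which preserves volume and hence an area form on each $S_V$, $V>0$. We use three known facts.

\begin{itemize}
\item[(A)] $E\in\Sigma$ if and only if the forward orbit of $\ell(E)$ is bounded, and then $V(E)\ge0$ \cite{Y,DFG14}.
\item[(B)] For $V>0$, the set $\Omega_V$ of points of $S_V$ with bounded full orbit is a mixing, locally maximal hyperbolic Cantor set, on which $g$ has entropy $\log\beta$ \cite{Cas,DG09,Can}.
\item[(C)] Let $\m_V$ be the measure of maximal entropy on $\Omega_V$. In the tridiagonal model, $dk_\lambda$ is locally proportional to the projection to $\ell$, along center-stable leaves, of the restriction of $\m_V$ to a Markov rectangle; see \cite{DG12}, \cite[Claim~3.16]{Y} and \cite[Proposition~2.9]{FTY}.
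\end{itemize}
Let $\chi(V)$ be the unstable exponent of $g$ with respect to $\m_V$. Then $d_\dos=(\log\beta)/\chi$ \cite{DGY}.

The function $V(E)$ is entire and not identically zero. In the continuum model, $V\equiv0$ would give $T_0$ and $T_1$ a common eigenvector at all nonreal energies. The two periodic potentials would share a Weyl function, and so $u_0=u_1$ by the Borg--Marchenko theorem. A fixed energy is almost surely not an eigenvalue, so we may ignore the zeros of $V$.

For the one-sided sequence $\lim F_l$, let $\Phi_n(z)$ map Cauchy data at $0$ to the restriction of the solution to the $n$th cell. We give such maps the Hilbert--Schmidt norm. With $Q_l=\sum_{n<|F_l|}\Phi_n^T\Phi_n$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, variation of constants gives
\begin{equation}\label{eq:der}
M_l^{-1}M_l'=JQ_l,\qquad 2t_l'=\tr(M_lJQ_l).
\end{equation}
The symmetric part of $M_lJ$ has determinant $1-t_l^2$, so it is definite when $|t_l|<1$.

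\begin{lem}\label{l:ell}
Along every orbit in $\Omega_V$, for all $l$,
\[
|t_l|\le1+\sqrt V,\qquad \min(|t_l|,|t_{l+1}|)\le1-\epsilon,\qquad\text{where }\epsilon=\min(1,\sqrt V)/100 .
\]
\end{lem}

\begin{proof}
The numbers $t_{-1},t_2$ are $t_0t_1\pm\sqrt{V+(1-t_0^2)(1-t_1^2)}$. If $|t_0|,|t_1|>1$ and $|t_2|\ge|t_0t_1|$, then $|t_{l+1}|\ge|t_lt_{l-1}|$ for all $l\ge1$ and the orbit escapes. The recursion is reversible, so no two consecutive terms exceed $1$ in modulus. The invariant is symmetric in three consecutive terms, and solving for the middle one gives the first bound.

Suppose $|t_0|,|t_1|\ge1-\epsilon$. By the sign symmetries and reversal, we may assume $t_0,t_1>0$ and $t_2\ge t_0t_1$. If $\max(t_0,t_1)\ge1+10\epsilon$, then $t_2>1$ and $t_3\ge t_0(2t_1^2-1)>1$. Otherwise the square root is at least $99\epsilon$, so $t_2\ge1+97\epsilon$ and $t_3=2t_2t_1-t_0>1$. Both cases are impossible.
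\end{proof}

The next lemma concerns the first Birkhoff invariant, or Anosov cocycle \cite{HK}. Leclerc \cite{L} used this invariant at small coupling to obtain Fourier decay of the density of states.

\begin{lem}\label{l:twist}
Let $V>0$, let $(\sigma-4)(\sigma+1)=4V$, and let $A,B$ be the roots of $X^2-\sigma X+\sigma$. Then $\frac12(A,B,A)$ is a real fixed point of $g|_{S_V}$, at which the differential has trace $2\sigma-1$. For the root $\sigma>4$, the analytic area-preserving normal form
\[
(x,y)\mapsto\bigl(x\Lambda(xy),\,y/\Lambda(xy)\bigr)
\]
given by Moser's theorem \cite{M} satisfies $\Lambda'(0)\ne0$.
\end{lem}

\begin{proof}
The first assertion is a direct computation. Put $\iota=xy$, $q=\Lambda(\iota)^{1/2}$ and $u=q+q^{-1}$. Along the orbit of $(x,y)$, the number $X_l=2t_l$ equals $a(xq^l,yq^{-l})$ for even $l$ and $b(xq^l,yq^{-l})$ for odd $l$, with $a,b$ analytic. Write $a=a_0+\sum_{i\ge1}(a_ix^i+a_{-i}y^i)$ with coefficients depending on $\iota$, and likewise for $b$. We compare coefficients in
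\begin{gather}
X_{l+2}-X_{l-2}=(X_l+1)(X_{l+1}-X_{l-1}),\label{eq:r1}\\
X_1+X_{-2}=X_0X_{-1},\qquad X_0^2+X_{-1}^2-X_1X_{-2}=4V+4.\label{eq:r2}
\end{gather}
At $\iota=0$, \eqref{eq:r1} gives $ua_{\pm1}=(A+1)b_{\pm1}$ and $ub_{\pm1}=(B+1)a_{\pm1}$, with $u^2=2\sigma+1$. These coefficients are nonzero because $(X_0,X_{-1},X_{-2})$ is an immersion. Put
\[
\delta=\iota a_1b_{-1}/u,\qquad \hat a=\iota a_2a_{-1}/a_1,\qquad \hat b=\iota b_2a_{-1}/a_1,
\]
and compute modulo $\iota^2$. The coefficients of $x^2$ in \eqref{eq:r1} give
\[
(2\sigma-1)\hat a-(A+1)\hat b=\delta=(2\sigma-1)\hat b-(B+1)\hat a,\qquad\text{so}\qquad \hat a+\hat b=\frac{5\delta}{4\sigma-6}.
\]
The coefficients of $x$ give $ua_1(1-\hat b)=b_1(1+a_0-\hat a)$ and $ub_1(1-\hat a)=a_1(1+b_0-\hat b)$. Multiplying these and using the last display,
\[
u^2=(1+a_0)(1+b_0)+2\delta+2(\hat a+\hat b).
\]
The terms of \eqref{eq:r2} that depend only on $\iota$ give $a_0b_0=a_0+b_0-(2\sigma+1)\delta$ and
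\[
4V+4=a_0^2+b_0^2-a_0b_0+\bigl(2\sigma+4-(2\sigma+1)(2\sigma-2)\bigr)\delta .
\]
Hence $a_0+b_0=\sigma+(4\sigma^2-10\sigma-9)\delta/(2\sigma-3)$, and
\[
\Lambda+\Lambda^{-1}+2=u^2=2\sigma+1+\frac{4\sigma^2-12\sigma-16}{2\sigma-3}\,\delta=2\sigma+1+\frac{16V}{2\sigma-3}\,\delta.\qedhere
\]
\end{proof}

The two values of $2\sigma-1$ are distinct and add up to $4$, so their moduli differ. Therefore \emph{$\log\|Dg|_{E^u}\|$ is not cohomologous to a constant on $\Omega_V$}.

\subsubsection*{Charts}
Fix $V_0>0$. Around each point of $\Omega_{V_0}$ take real-analytic coordinates $(x,y,V)$ in which the area form is $dx\wedge dy$. Take the axes tangent to $E^u$ and $E^s$, and normalize the $x$-axis by an adapted metric. Magnify all charts by the same large factor. Then choose a Markov partition into disjoint rectangles much smaller than the charts, and keep one chart centered in each rectangle. For the rectangle containing the fixed point of Lemma~\ref{l:twist} with $\sigma>4$, keep Moser's chart at $V_0$. Finally restrict $V$ to a small complex disc $\mathcal V$ about $V_0$. Each allowed transition is then as close as we wish to a map $(x,y)\mapsto(\Lambda x,y/\Lambda)$ with $|\Lambda|\ge1+c$.

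An admissible word $w=a_0\dots a_k$ has \emph{length} $|w|=k$, and concatenated words share a letter. For $(x,y)$ in the complex bidisc of radius $4$ and $V\in\mathcal V$, exactly one orbit segment runs through the charts of $w$, starts with second coordinate $y$, and ends with first coordinate $x$. Write its endpoints as $(X_w(x,y),y)$ and $(x,Y_w(x,y))$. This is the usual implicit representation of a horseshoe \cite{PY}. It is obtained by applying the contraction principle to the one-step equations, which also gives the following.
\begin{itemize}
\item[(H1)] $X_w,Y_w$ are holomorphic, and $\partial_yX_w$, $\partial_xY_w$ are uniformly small. By area preservation $\rho_w:=\partial_xX_w=\partial_yY_w$, and $c^k\le|\rho_w|\le\vartheta^k$.
\item[(H2)] $\log\rho_w$ is a sum of $k$ bounded, nearly constant holomorphic terms, one for each step. The $i$th term and the $i$th point of the orbit change by $O(\vartheta^n)$ if letters or boundary data at distance at least $n$ from $i$ are changed.
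\end{itemize}
In particular $\log\rho_w$ has small oscillation in $(x,y)$. On smaller domains its derivatives in $x,y$ are $O(1)$, and its derivative in $V$ is $O(k)$. Up to $O(1)$, $-\log|\rho_w|$ is a Birkhoff sum of $\log\|Dg|_{E^u}\|$. In symbolic coordinates this function is H\"older and depends analytically on $V$, so $\chi$ is real-analytic.

\begin{lem}\label{l:code}
Let $E_0\in\Sigma$ and $V(E_0)=V_0$. For large $k_0$ there are a letter $a_0$ and a compact open neighborhood $K$ of $E_0$ in $\Sigma$, shrinking to $E_0$ as $k_0\to\infty$, such that the itinerary of $p_k(E)=g^{k_0+k}\ell(E)$ codes $K$ bijectively by the admissible sequences $a_0a_1\dots$. For each cylinder $K_w$, $|w|=k$, there is a real holomorphic map $h_w$ on the unit disc $\D$ such that $\Gamma_w(x)=p_k(h_w(x))$ has first coordinate $x$ in the last chart of $w$. With $r_w=|h_w'(0)|$, the following hold.
\begin{enumerate}
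\item $|h_w'/h_w'(0)-1|\le\frac12$, $K_w\subset h_w([-\frac14,\frac14])$, and $\dist(K_w,\Sigma\setminus K_w)\ge cr_w$.
\item $r_w\asymp|\rho_w|$, where $V=V(E)$ for any $E\in K_w$.
\item Call a \emph{class} the set of words of length $k$ with given first and last $\lfloor k/4\rfloor$ letters. Up to $O(\vartheta^k)$, the maps $\Gamma_w$ and $\tilde h_w=(h_w-h_w(0))/h_w'(0)$ depend only on the class, and so does the point $h_w^{-1}(E)$ for a prescribed continuation of the code. Up to the same error, $\log r_w=\log|\rho_w(0,y)|+\mathrm{const}$, where $y$, $V$ and the constant depend only on the class.
\item In the tridiagonal model, $dk|_K$ is a multiple of the Parry measure. Thus $dk(K_w)\asymp\beta^{-k}$, and the law of the continuation depends only on the last letter.
\end{enumerate}
\end{lem}

\begin{proof}
By (A) and (B), $\ell(E_0)$ lies on the stable manifold of a point of $\Omega_{V_0}$. We check that $\ell$ is transversal to its center-stable leaf. For the tridiagonal model this is \cite[Theorem~2.1]{FTY}; the following argument covers both models. By Lemma~\ref{l:ell}, $|t_l|\le1-c$ for infinitely many $l$. For these $l$, \eqref{eq:der} gives $|t_l'|\ge\sqrt{(1-t_l^2)\det Q_l}$. Now $\sqrt{\det}$ is superadditive on positive matrices and invariant under unimodular congruence, and any two consecutive cells contribute a definite form. Hence $|t_l'|\ge c|F_l|$. Vectors tangent to a center-stable leaf have bounded forward images, so transversality follows.

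By the inclination lemma, $p_0$ maps a complex neighborhood of $E_0$, with small distortion, onto a nearly horizontal graph $(x,y_*(x),V_*(x))$ across a chart $a_0$. Let $h$ be the inverse parametrization. Then $h_w(x)=h(x')$, where $x'$ solves $x'=X_w(x,y_*(x'))$ at $V=V_*(x')$. Let $K$ be the set of energies with an admissible itinerary starting at $a_0$.

The proof of Lemma~\ref{l:ell} shows that once some $|t_l|\le1$, all later terms of a bounded forward orbit are at most $1+\sqrt V$ in modulus. So the orbits of $\ell(E)$, for $E\in\Sigma$ near $E_0$, are uniformly bounded, and by compactness they approach $\Omega_{V(E)}$ uniformly. The rectangles are disjoint, so $K$ is open in $\Sigma$. For the same reason, two points whose codes first differ at the next step have $x$-coordinates at distance at least $c$. Statements (1)--(3) now follow from (H1), (H2) and the equation for $x'$, because $x'$ is determined up to $O(\vartheta^n)$ by the first $n$ letters. Statement (4) is (C).
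\end{proof}

\subsection{Proof of Theorem \ref{t:dos}}

For a large integer $j$ put $L=j^{1/8}$ and $R=e^L$. Let $\mathcal W_j$ be the set of words $w$ at which $r_w\le R2^{-j}$ for the first time. Their cylinders partition $K$, and $r_w\asymp R2^{-j}$, $|w|\asymp j$. The following is a weak estimate of Dolgopyat type \cite{D}.

\begin{lem}\label{l:spread}
Suppose $K$ is small enough. If $w$ is uniformly distributed in a class of length $k\asymp j$, then $\log r_w$ falls in any given interval of length $1/R$ with probability at most $C/R$.
\end{lem}

\begin{proof}
\emph{Step 1: an almost additive quantity.} Put $\kappa_w=\rho_w^{-1}\partial_x\partial_y\log\rho_w$. For a word $vw$, the junction point $(x',y')$ solves $x'=X_w(x,y')$, $y'=Y_v(x',y)$. Differentiating, we get
\begin{equation}\label{eq:comp}
\rho_{vw}=\rho_v(x',y)\rho_w(x,y')/\mathcal D,\qquad \mathcal D=1-\partial_xY_v(x',y)\,\partial_yX_w(x,y'),
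\end{equation}
together with $\partial_xx'=\rho_w/\mathcal D$ and $\partial_yy'=\rho_v/\mathcal D$. By (H1) and (H2), each of $x'$, $y'$, $\mathcal D$ has $x$-derivative $O(\rho_w)$, $y$-derivative $O(\rho_v)$ and mixed derivative $O(\rho_v\rho_w)$. Taking the mixed derivative of the logarithm of \eqref{eq:comp} gives
\[
\kappa_{vw}(x,y)=\kappa_v(x',y)+\kappa_w(x,y')+O(1).
\]
The error is holomorphic, so its derivatives are bounded as well. For $|w|=1$ this gives $\sup|\partial_x\kappa_{vw}|\le\vartheta\sup|\partial_x\kappa_v|+C$ on $\D^2$, and there is a symmetric bound in $y$. Hence $\kappa_w$ has bounded oscillation, $|\kappa_w|\le C|w|$, and $\kappa_{vw}=\kappa_v+\kappa_w+O(1)$.

Let $w$ consist of $n$ steps in Moser's chart, with $V=V_0$. Then $x=X_w\Lambda(X_wy)^n$, so $\kappa_w(0,0)=-2n\Lambda'(0)/\Lambda(0)$, which is unbounded by Lemma~\ref{l:twist}. Consequently, for every $\kappa_0$ and all $V$ close enough to $V_0$, every word can be prolonged by a bounded number of letters so that $|\kappa|\ge\kappa_0$.

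\emph{Step 2: a mixed difference.} Fix $n_1$ so that a slot of $n_1$ letters between any two letters can be filled in at least two ways. Let a word $W$ contain $w$, far from its ends, with a slot on either side. Choose two fillings of each slot, giving four words $W_{ab}$. For real $y,V$ let $\Delta=\sum(-1)^{a+b}\log|\rho_{W_{ab}}(0,y)|$. We claim that, for a suitable $\kappa_0$,
\begin{equation}\label{eq:Delta}
|\rho_w|\le|\Delta|\le C|w||\rho_w|\qquad\text{if }|\kappa_w|\ge\kappa_0 .
\end{equation}
Write $W=vwv'$ and apply \eqref{eq:comp} to $vw$ and to $(vw)v'$. This gives $\rho_W=\rho_v\rho_w\rho_{v'}/(\mathcal D_1\mathcal D_2)$. Changing the right slot moves the initial point of $w$ by $O(\rho_w)$, and so changes $\log|\rho_v/\mathcal D_1|$ by $O(\rho_w)$. Likewise, changing the left slot changes the final point of $w$ and $\log|\rho_{v'}/\mathcal D_2|$ by $O(\rho_w)$. Therefore
\[
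\Delta=\pm\iint\kappa_w\rho_w\,dx\,dy+O(\rho_w).
\]
The integral is over the rectangle spanned by the two $y$-coordinates at the start of $w$ and the two $x$-coordinates at its end. These $y$-coordinates are exponentially close to those of two points of $\Omega_V$ on one local stable leaf whose pasts differ within $n_1$ places. So they differ by at least $c$, and the same holds for the $x$-coordinates. Since $\kappa_w$ has bounded oscillation, \eqref{eq:Delta} follows.

\emph{Step 3: the characteristic function.} By Lemma~\ref{l:code}(3) it suffices to treat $S=\log|\rho_W(0,y)|$, with $W$ uniform in the class. Let $1\le|b|\le R$. Call $w$ \emph{useful} if $|\kappa_w|\ge\kappa_0$ and $|b\rho_w|\asymp L^{-2}$. Follow a Parry random word until $|b\rho_w|\le L^{-2}$. By Step 1, with probability at least $c$ it becomes useful within a bounded number of further letters. Hence, for some $m\le CL$, the useful words of length $m$ have Parry measure at least $c/L$.

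In the middle half of $W$ mark $\lfloor ck/L\rfloor$ stretches of length $m$, each with its two slots, separated by $C_1L$ letters. Each stretch is useful with probability at least $c/L$, conditionally on the preceding ones. Now condition on all letters outside the slots. The fillings become independent and uniform. By (H2), if $C_1$ is large, $S$ is within $R^{-2}$ of a sum of functions each depending on one pair of slots. For a useful stretch, \eqref{eq:Delta} gives $cL^{-2}\le|b\Delta|\le1$. The characteristic function of the corresponding summand therefore has modulus at most $1-cL^{-4}$ at $b$. Since $k\asymp L^8$,
\[
|\E e^{ibS}|\le(1-cL^{-5})^{\lfloor ck/L\rfloor}+R^{-1}\le2R^{-1}.
\]
Esseen's inequality bounds the required probability by $CR^{-1}\int_{-R}^R|\E e^{ibS}|\,db\le C/R$.
\end{proof}

Let $\mathcal C$ be a class, $\eta$ a complex measure on $[-1,1]$, and $2^{j-1}\le|\xi|\le2^{j+1}$. For $w\in\mathcal C\cap\mathcal W_j$ we have $|h_w'(0)\xi|\asymp R$. By the lemma, a unit interval contains at most $C\#\mathcal C/R$ of the numbers $h_w'(0)\xi$. The maximum of $|\widehat\eta|^2$ on a unit interval is controlled by the integral of $|\widehat\eta|^2+|\widehat\eta{}'|^2$. Plancherel's theorem, applied to $\eta$ and $x\eta$ smoothed at scale $1/R$, then gives
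\begin{equation}\label{eq:avg}
\sum_{w\in\mathcal C\cap\mathcal W_j}|\widehat\eta(h_w'(0)\xi)|^2\le C\,\#\mathcal C\,\|\eta\|\,\sup_x|\eta|([x,x+R^{-1}]).
\end{equation}
Note also that $\sum_{\mathcal C}\beta^{-k}\#\mathcal C\le Cj$, where the sum is over classes meeting $\mathcal W_j$.

Say that a random finite measure $\mu$ \emph{has exponent $s$} if, for every large $j$, it is a finite sum $\mu^0+\sum_w\mu^w$ of positive measures with the following properties. Each $\mu^w$ is supported in an interval of length $R2^{-j}$, and there are positive random weights $\varpi_w\ge\|\mu^w\|$ such that, for $2^{j-1}\le|\xi|\le2^{j+1}$,
\[
\E\|\mu^0\|\le CR^{-c},\qquad \E\sum_w\varpi_w\le C,\qquad \E\sum_w\varpi_w^{-1}|\widehat{\mu^w}(\xi)|^2\le CR^{-s}.
\]

\begin{lem}\label{l:conv}
If independent random measures $\mu_1,\dots,\mu_N$ have exponents $s_i$ with $\sum s_i>1$, then $\mu_1*\dots*\mu_N$ is almost surely absolutely continuous.
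\end{lem}

\begin{proof}
Let $\psi_j$ be the Littlewood--Paley kernel with frequencies $2^{j-1}\le|\xi|\le2^{j+1}$. By its rapid decay, Cauchy--Schwarz and Plancherel,
\[
\|\psi_j*\mu_1^{w_1}*\dots*\mu_N^{w_N}\|_1\le C\Bigl(R2^{-j}\int_{2^{j-1}}^{2^{j+1}}\prod_i|\widehat{\mu_i^{w_i}}|^2d\xi\Bigr)^{1/2}+\frac CR\prod_i\varpi_{w_i}.
\]
Sum over $w_1,\dots,w_N$, take expectations, and apply Cauchy--Schwarz with the weights $\prod\varpi_{w_i}$. We obtain
\[
\E\|\psi_j*\mu_1*\dots*\mu_N\|_1\le CR^{(1-\sum s_i)/2}+CR^{-c}.
\]
This is summable in $j$, so the Littlewood--Paley series almost surely converges in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dos}]
We show that $dk|_K$ has any given exponent $s<d_\dos(V_0)$ once $K$ is small. Fix $\epsilon>0$ and $m=\lfloor L/(\chi(V_0)+\epsilon)\rfloor$. In each class meeting $\mathcal W_j$ choose $w^*\in\mathcal W_j$. Call a continuation $v$ of length $m$ good for the class if $r_{w^*v}\ge r_{w^*}/R$. By Lemma~\ref{l:code}(2) and the large deviation bound for H\"older Birkhoff sums, the other continuations have probability $O(R^{-c})$.

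Let $\mu^w$ be the restriction of $dk$ to the union of the good $K_{wv}$, and let $\varpi_w=dk(K_w)$. Let $\eta$ be $\mu^{w^*}/\varpi_{w^*}$ in the variable $(E-h_{w^*}(0))/h_{w^*}'(0)$. By Lemma~\ref{l:code}(1), an interval of length $1/R$ meets boundedly many rescaled good cylinders, so its $\eta$-measure is $O(\beta^{-m})$. By Lemma~\ref{l:code}(3),(4),
\[
|\widehat{\mu^w}(\xi)|\le\varpi_w\bigl(|\widehat\eta(h_w'(0)\xi)|+CR\vartheta^k\bigr).
\]
Now \eqref{eq:avg} gives $\sum_w\varpi_w^{-1}|\widehat{\mu^w}(\xi)|^2\le Cj\beta^{-m}$, which is $O(R^{-s})$ for small $\epsilon$. Up to a null set, $\{D_\dos>1\}$ is covered by countably many products of such sets $K$ whose exponents add up to more than one. By Lemma~\ref{l:conv}, its contribution is absolutely continuous.

The contribution of $\{D_\dos\le1\}$ has no atoms. The points where $d\mathbf k$ has infinite upper density form a Lebesgue null set. So it suffices to show that
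\begin{equation}\label{eq:dens}
\limsup_{r\to0}\nu(B(\mathbf E,r))/r=\infty
\end{equation}
for $\nu$-almost every $\mathbf E$ with $D_\dos(\mathbf E)\le1$. Apply Lemma~\ref{l:code} and Birkhoff's theorem for a countable dense set of $V$. This shows that the local dimension of $dk$ is $d_\dos(V(E))$ almost everywhere, which proves \eqref{eq:dens} where $D_\dos<1$. If some $V_i$ is nonconstant, then $\nu(D_\dos=1)=0$ by Fubini's theorem, since $d_\dos$ is analytic and nonconstant.

There remains the case of constant $V_i$ with $D_\dos\equiv1$. Put $k_i=\lfloor t/\chi(V_i)-\sqrt t\rfloor$. The product of the cylinders of lengths $k_i$ containing $\mathbf E$ has measure $\asymp e^{-t}\beta^{N\sqrt t}$. The central limit theorem for $\log r_w$ has positive variance, by the observation after Lemma~\ref{l:twist}. So, conditionally on any fixed product of cylinders, the probability that all $r_{w_i}\le e^{-t}$ tends to the same positive limit as $t\to\infty$. Thus \eqref{eq:dens} has conditional probability at least $c$ on every product of cylinders. By the martingale convergence theorem it holds almost everywhere.

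The last assertion of the theorem follows because $\nu$ has full support, $D_\dos$ is continuous, and $\{D_\dos=1\}$ is null unless $D_\dos$ is constant.
\end{proof}

\subsection{Proof of Theorem \ref{t:spec}}\label{s:spec}

Let $\mu_\omega(\cdot)$ be the trace of the spectral projection of the one-dimensional operator, compressed to cell $0$. For a unit vector supported in a product of cells, the joint spectral measure is dominated by a product of such measures with shifted phases. It therefore suffices to find the Lebesgue decomposition of $\mathsf s_*(\mu_{\omega_1}\times\dots\times\mu_{\omega_N})$. We keep the notation of Lemma~\ref{l:code}.

\subsubsection*{Blocks and paths}
Let $\varsigma$ be the substitution $1\mapsto101$, $0\mapsto10$, and put $l_k=2(k_0+k)$. The \emph{$k$-blocks} of types $1$ and $0$ are $\varsigma^{k_0+k}(1)=F_{l_k}$ and $\varsigma^{k_0+k}(0)=F_{l_k-1}$. The sequence $\omega$ is, in a unique way, $\varsigma^{k_0+k}(\omega')$ shifted by $n$, where $n$ is the offset of the origin in its $k$-block. The law of $(\omega',n)$ is $\beta^{-k_0-k}$ times the product of the law of $\omega$ and counting measure on the possible offsets. A \emph{path} $\mathbf i$ of length $m$ records the position of a $k$-block in a $(k+m)$-block, together with both types. It is a sequence of $m$ steps, each a position in $\varsigma(0)$ or $\varsigma(1)$. There are $\asymp\beta^m$ paths, each of probability $\asymp\beta^{-m}$.

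A real point with $V>0$ is the triple of half-traces of an irreducible pair in $SL_2(\R)$, and the trace coordinates are a submersion there \cite{G}. As the charts are small, we can choose on each of them a real holomorphic family of such pairs $(\tilde A(p),\tilde B(p))$. Two irreducible pairs with the same traces are conjugate. If both are bounded and $V$ is bounded away from $0$, a conjugating matrix of determinant $\pm1$ is bounded, because $\mathrm{Id},A,B,AB$ form a uniformly independent basis.

Let $G(p)$ conjugate as in $(\tilde A\tilde B\tilde A,\tilde B\tilde A)(p)=G(p)(\tilde A,\tilde B)(gp)G(p)^{-1}$. To a step in first, second or third position attach $G$, $\tilde AG$ or $\tilde B\tilde AG$, respectively. For a real point $p$ with an admissible itinerary, let $\CC_m(p,\mathbf i)$ be the product, from left to right, of these matrices along the orbit of $p$. It is defined up to sign. For all real $U,U'$,
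\begin{equation}\label{eq:connect}
\max_{\mathbf i}\|U\CC_3(p,\mathbf i)U'\|\ge c\|U\|\|U'\|,
\end{equation}
even if both types of $\mathbf i$ are prescribed. Indeed, by Lemma~\ref{l:ell}, the product $M$ of $\tilde A,\tilde B$ along $F_l$ is uniformly elliptic for $l=2$ or $l=3$. The word $F_l$ contains both letters, and $F_lF_l$ is a prefix of $\varsigma^3(0)$ and $\varsigma^3(1)$. So two of the matrices in \eqref{eq:connect} are $YY'$ and $YMY'$, with $Y^{\pm1},Y'^{\pm1}$ bounded. Finally, $u$ and $Mu$ are uniformly independent for every real unit vector $u$.

Choose $G_w(x)$, real holomorphic on $\D$ with determinant $\pm1$, such that
\[
(M_{l_k},M_{l_k-1})\circ h_w=G_w\,\bigl((\tilde A,\tilde B)\circ\Gamma_w\bigr)\,G_w^{-1}.
\]
Let $\MM$ be the $2\times2$ spectral matrix measure at the origin for the sequence $\varsigma^{k_0+k}(\omega')$, so that $\mu_\omega=\tr(\Phi_n\MM\Phi_n^T)$. With the sign chosen so that $\pm h_w'(0)>0$, put
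\begin{gather*}
\Psi_{w,n}=(\pm h_w')^{1/2}(\Phi_n\circ h_w)G_w,\qquad \pi_{w,n}=\sup_{\D}\|\Psi_{w,n}\|^2,\\
\MM_w=|h_w'|^{-1}G_w^{-1}\bigl((h_w^{-1})_*\MM\bigr)G_w^{-T}.
\end{gather*}
Then $(h_w^{-1})_*\mu_\omega=\tr(\Psi_{w,n}\MM_w\Psi_{w,n}^T)$, and $\MM_w$ depends on $\omega'$ but not on $n$. The first part of the next lemma compares solution norms with derivatives of traces, as in Killip, Kiselev and Last \cite{KKL}.

\begin{lem}\label{l:norm}
Let $|w|=k\ge3$.
\begin{enumerate}
\item On $\D$ we have $\|\Psi_{w,n}\|^2\asymp\pi_{w,n}$ and $\sum_n\Psi_{w,n}^*\Psi_{w,n}\asymp\mathrm{Id}$, where $n$ runs through either $k$-block.
\item For $\psi\in C^3_c(-\frac12,\frac12)$ we have $\|\int\psi\,d\MM_w\|\le C\|\psi\|_{C^3}$. Each class splits into two subclasses, within which
$\|\int\psi\,d(\MM_w-\MM_{w^*})\|\le C\vartheta^k\|\psi\|_{C^3}$ for every $\omega'$.
\end{enumerate}
\end{lem}

\begin{proof}
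(1) Let $E=h_w(x_0)\in K_w$, $G=G_w(x_0)$ and $\tilde Q_l=G^TQ_l(E)G$. For $l=l_k$ or $l=l_k+1$, the matrix $G^{-1}M_lG$ is bounded and uniformly elliptic. So \eqref{eq:der} gives
\[
\tr\tilde Q_{l_k}\le\tr\tilde Q_l\le C|t_l'|\le C/r_w .
\]
It also gives $1/r_w\le C\|p_k'(E)\|\le C\tr\tilde Q_{l_k}$. Apply this lower bound at level $k-3$ and use \eqref{eq:connect}. We get $\tilde Q_{l_k}\ge\tilde Q_{l_k-1}\ge(c/r_w)\mathrm{Id}$, which proves the second claim at $x_0$.

For $z=h_w(x)$ we have $|z-E|\tr\tilde Q_{l_k}\le C$. By variation of constants and Gronwall's inequality, $G^{-1}M(E)^{-1}M(z)G$ is bounded when $M$ is the transfer matrix across any initial piece of a block. In particular $G^{-1}(M_{l_k},M_{l_k-1})(z)G$ is a bounded pair, so $G^{-1}G_w(x)$ is bounded. This gives the first claim and the upper bound in the second. Solutions on a block with the same Cauchy data satisfy $\phi^z=\phi^E+(z-E)\mathcal K\phi^z$, where the Volterra operator $\mathcal K$ has Hilbert--Schmidt norm at most $\tr\tilde Q_{l_k}$. Hence $\|\phi^E\|\le C\|\phi^z\|$, which is the lower bound.

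(2) For nonreal $x$ let $\tilde T_i$ be $\tilde A(\Gamma_w(x))$ if $\omega_i'=1$ and $\tilde B(\Gamma_w(x))$ otherwise. Every square summable solution of $u_{i+1}=\tilde T_iu_i+b_{i+1}$ satisfies
\begin{equation}\label{eq:res}
\|u\|_2\le C|\Im x|^{-1}\|b\|_2 .
\end{equation}
To see this, change basis by the bounded matrix $G^{-1}G_w(x)$, and let $\mathsf q(u)=\pm iu^*Ju$. With the right sign, Green's identity and (1) show that crossing a block increases $\mathsf q$ by at least $c|\Im x||u|^2$. Summing over the blocks gives $c|\Im x|\|u\|_2^2\le C\|b\|_2\|u\|_2$.

If $b$ is supported at $0$, then $u_0=\Pi_w(x)b_0$, where $\Pi_w$ projects onto the Weyl direction at $+\infty$ along the one at $-\infty$. So $\|\Pi_w\|\le C|\Im x|^{-1}$. Applying \eqref{eq:res} to the difference of two solutions and using Lemma~\ref{l:code}(3), we get $\|\Pi_w-\Pi_{w^*}\|\le C\vartheta^k|\Im x|^{-2}$ within a class.

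In the original basis, the Weyl matrix is $\pm\Pi J$ plus a real constant. Since $G_w^{-1}J=\pm JG_w^T$, Stieltjes inversion shows that the jump of $\Pi_wJ$ across the real axis is $\pm2\pi i\,\MM_w$. The sign depends only on $w$, and we let it define the subclass. Take an extension $\tilde\psi$ supported in $\D$ with $|\bar\partial\tilde\psi|\le C\|\psi\|_{C^3}|\Im x|^2$. By Stokes' theorem, $\int\psi\,d\MM_w=\pm\pi^{-1}\iint\bar\partial\tilde\psi\,\Pi_wJ$. Both bounds follow.
\end{proof}

We record some consequences. A \emph{continuation} is a pair $(v,\mathbf i)$ of a word and a path of the same length $m$. Let $n'$ be the offset in the $(k+m)$-block determined by $n$ and $\mathbf i$. For $E\in K_{wv}$ put
\[
\NN=\NN(v,\mathbf i)=(r_{wv}/r_w)^{1/2}\,\CC_m(p_k(E),\mathbf i).
\]
The definitions and Lemma~\ref{l:norm} give
\begin{equation}\label{eq:pi}
\pi_{wv,n'}\asymp\|\Psi_{w,n}(h_w^{-1}E)\,\NN\|^2,\qquad \mu_\omega(K_w)\le C\pi_{w,n}.
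\end{equation}
Sum the first relation over $n$. This shows that $\|\NN\|$ depends on $E\in K_{wv}$ only up to a bounded factor. Using the second relation for $wv$, it also gives
\begin{equation}\label{eq:M}
\tr\MM_w(h_w^{-1}K_{wv})\le C\|\NN(v,\mathbf i)\|^2,
\end{equation}
where $\mathbf i$ is the path determined by $\omega'$. Summing also over $\mathbf i$ gives $\sum_{\mathbf i}\|\NN\|^2\asymp1$. By \eqref{eq:connect}, for every real $U$ and either initial type,
\begin{equation}\label{eq:sum}
\sum_{\mathbf i}\|U\NN(v,\mathbf i)\|^2\asymp\|U\|^2 .
\end{equation}

\subsubsection*{The function $d_\spe$}
Put $Z_m(p,s)=\sum_{\mathbf i}\|\CC_m(p,\mathbf i)\|^{2s}$ for $0\le s\le2$. Our treatment of this matrix pressure follows the pattern of Feng and Lau \cite{FL}. We take the formula in the next lemma as the definition of $d_\spe$, and identify it as a dimension afterwards.

\begin{lem}\label{l:P}
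The limit $P_V(s)=\lim m^{-1}\int\log Z_m(p,s)\,d\m_V$ exists, $P_V(1)=\chi(V)$, and $\gamma(V)=P_V'(1)$ exists. The function $d_\spe=1-\gamma/\chi$ is continuous, satisfies $0<d_\spe\le d_\dos$, and tends to $1$ as $V\to0$.
\end{lem}

\begin{proof}
By submultiplicativity and \eqref{eq:connect}, $Z_{m+m'}(p,s)\asymp Z_m(p,s)Z_{m'}(g^mp,s)$. Hence the limit exists and
\begin{equation}\label{eq:P}
\Bigl|\int\log Z_m(p,s)\,d\m_V-mP_V(s)\Bigr|\le C .
\end{equation}
So $P_V(s)$ is continuous in $V$ and convex in $s$, and $P_V(0)=\log\beta$. Other charts or other pairs $(\tilde A,\tilde B)$ change $\CC_m$ by bounded factors, and thus give the same $P_V$.

At the points $p_k(E)$ we have $Z_m(p,1)\asymp|\rho_v|^{-1}$ by \eqref{eq:sum}. The form $\sum\Phi_n^T\Phi_n$ of a block is the sum of two or three forms coming from its sub-blocks, and these are comparable by Lemma~\ref{l:norm}. So each is at most $1-c$ times the total, and iterating gives $\|\CC_m\|^2\le C(1-c)^mZ_m(p,1)$. The points $p_k(E)$ accumulate on all of $\Omega_{V_0}$, so both estimates hold there. Every $V_0>0$ occurs for some operator. Thus $P_V(1)=\chi(V)$ for all $V$.

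For differentiability, consider the probability measures $\m_V(dp)\|\CC_m(p,\mathbf i)\|^2/Z_m(p,1)$. By \eqref{eq:connect}, given $p$, the law of the steps in a window $[a,a+m')$ is comparable to $\|\CC_{m'}(g^ap,\cdot)\|^2/Z_{m'}(g^ap,1)$. The joint law for two windows at least three steps apart is comparable to the product. A limit of Ces\`aro averages is a measure $\mathbb S$, invariant under $T=g\times\text{shift}$, with the same two properties. As $\m_V$ is mixing,
\[
\liminf_{n\to\infty}\mathbb S(B\cap T^{-n}B')\ge c\,\mathbb S(B)\mathbb S(B')
\]
for finite unions of cylinders, so $\mathbb S$ is ergodic. By the Furstenberg--Kesten theorem, the bounded quantity $m^{-1}\log\|\CC_m\|^2$ tends to a constant $\gamma$, almost surely for $\mathbb S$ and hence in probability for the original measures. For fixed real $t$ it follows that
\[
\int\log\frac{Z_m(p,1+t/m)}{Z_m(p,1)}\,d\m_V\to t\gamma .
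\]
By \eqref{eq:P}, $|t||P_V'(1\pm0)-\gamma|\le2C$ for arbitrarily large $|t|$, so $P_V'(1)=\gamma$. Convexity now shows that $\gamma$ is continuous in $V$ and that $\gamma\ge\chi-\log\beta$. The bound on $\|\CC_m\|$ gives $\gamma<\chi$. Hence $0<d_\spe\le d_\dos$.

Since $\chi\ge\log\beta$, it remains to show that $\gamma(V)\to0$ as $V\to0$. For $H_{(1,2\sqrt V)}$ the polynomials $2(t_l\pm1)$ are monic. By the Thouless formula, $\int\log|2(t_l\pm1)|\,dk$ is a sum of Lyapunov exponents, hence nonnegative. By Lemma~\ref{l:code}(4) and mixing, the images of $dk$ under $g^n\circ\ell$ converge to $\m_V$. Upper semicontinuity gives $\int\log|2(t_0\pm1)|\,d\m_V\ge0$. The integrand is bounded above by Lemma~\ref{l:ell}, so
\begin{equation}\label{eq:edge}
\m_V\bigl(\bigl||t_0|-1\bigr|<V^{1/4}\bigr)\le C/\log(1/V).
\end{equation}
Here and in the rest of this proof, $C$ is independent of small $V$.

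Realize $p\in\Omega_V$ by real matrices $M_l$ acting on the hyperbolic plane. Call $l$ elliptic if $|t_l|\le1-\sqrt V/100$, and then let $o_l$ be the fixed point of $M_l$. By Lemma~\ref{l:ell}, successive elliptic indices $l<l'$ differ by at most $2$, so the pair $(M_l,M_{l'})$ also has invariant $V$. Conjugating $M_l$ to a rotation and computing the invariant gives
\[
\cosh\dist(o_l,M_{l\pm1}o_l)=1+\frac{2V}{1-t_l^2},\qquad
\sinh^2\dist(o_l,o_{l'})=\frac V{(1-t_l^2)(1-t_{l'}^2)} .
\]
The first distance is $O(V^{1/4})$. The second is $O(1)$, and it is $O(V^{1/4})$ if $|t_l|,|t_{l'}|\le1-V^{1/4}$.

At level $k$ use the Euclidean norm associated with $O_k=o_l$, for an elliptic $l\in\{2k,2k+1\}$. In this norm $(M_{2k},M_{2k-1})$ is bounded, so $\gamma$ is unchanged. The logarithm of the squared norm of a step is now $\dist(O_k,MO_{k+1})$ with $M\in\{\mathrm{Id},M_{2k},M_{2k+1}\}$. This is at most $\dist(O_k,O_{k+1})+CV^{1/4}$. Birkhoff's theorem and \eqref{eq:edge} give $\gamma(V)\le C/\log(1/V)$.
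\end{proof}

\begin{lem}\label{l:LD}
Fix $\epsilon>0$ and a real $V_1\in\mathcal V$, and write $\chi=\chi(V_1)$, $\gamma=\gamma(V_1)$. Call a continuation $(v,\mathbf i)$ of $w$ of length $m$ \emph{good} if, for $E=\min K_{wv}$,
\[
|\log(r_w/r_{wv})-\chi m|\le\epsilon m,\qquad \bigl|\log\|\CC_m(p_k(E),\mathbf i)\|^2-\gamma m\bigr|\le\epsilon m .
\]
If $V$ is close enough to $V_1$ on $K_w$, then the sum of $\beta^{-m}\|\NN(v,\mathbf i)\|^2$ over the other continuations is at most $Ce^{-cm}$.
\end{lem}

\begin{proof}
Choose $0<t<1$ with $P_{V_1}(1\pm t)\le\chi\pm t\gamma+t\epsilon/4$. For a large fixed $m_0$, bound $\log Z_m$ by a Birkhoff sum of $\log Z_{m_0}$ under $g^{m_0}$, plus a constant. The function $\log Z_{m_0}$ is Lipschitz. Away from its ends, the orbit segment is close to one in $\Omega_{V_1}$ with the same itinerary. By \eqref{eq:P} and the large deviation bound for the Parry measure, all but $O(\beta^me^{-cm})$ words $v$ satisfy
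\[
|\log(r_w/r_{wv})-\chi m|\le t\epsilon m/4,\qquad \log Z_m(p_k(E),1\pm t)\le(\chi\pm t\gamma+t\epsilon/2)m .
\]
For these words, Chebyshev's inequality bounds the sum of $\|\NN\|^2$ over the bad paths by $2e^{-t\epsilon m/4}$. For the remaining words use \eqref{eq:sum}.
\end{proof}

\begin{lem}\label{l:exp}
If $s<d_\spe(V_0)$ and $K$ is small enough, then $\mu_\omega|_K$ has exponent $s$.
\end{lem}

\begin{proof}
Use Lemma~\ref{l:LD} with $V_1=V_0$ and $m=\lfloor L/(\chi+\epsilon)\rfloor$. Choose $w^*\in\mathcal W_j$ in each subclass meeting $\mathcal W_j$. Given $\omega'$, with path $\mathbf i$, call $v$ good for the subclass if $(v,\mathbf i)$ is a good continuation of $w^*$. Let $\mu^w$ be the restriction of $\mu_\omega$ to the good $K_{wv}$, and let $\varpi_w=C\pi_{w,n}$. Since $\sum_n\pi_{w,n}\le C$, we have $\E\sum_w\varpi_w\le C\sum_w\beta^{-|w|}\le C$.

The rescaled cylinders $h_w^{-1}K_{wv}$ are at distance at least $R^{-C}$ from the rest of $h_w^{-1}\Sigma$, and they move by $O(\vartheta^k)$ within a class. So a single cutoff $0\le\psi\le1$ with $\|\psi\|_{C^3}\le R^C$ selects exactly the good ones for every $w$ in the subclass. Another such cutoff selects the bad ones. By Lemma~\ref{l:norm}(2), we may replace $\MM_w$ by $\MM_{w^*}$ when integrating either cutoff, with error $R^C\vartheta^k$. Then \eqref{eq:M} and Lemma~\ref{l:LD} give $\E\|\mu^0\|\le CR^{-c}$.

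In $\widehat{\mu^w}(\xi)$ we may likewise replace $\MM_w,\tilde h_w$ by $\MM_{w^*},\tilde h_{w^*}$, with error $\pi_{w,n}R^C\vartheta^k$. The Taylor coefficients of $\Psi_{w,n}^T\Psi_{w,n}$ are at most $\pi_{w,n}$. Let $\eta_{iab}$ be the image under $\tilde h_{w^*}$ of $(2x)^i\psi\,(\MM_{w^*})_{ab}$. Then
\[
\varpi_w^{-1}|\widehat{\mu^w}(\xi)|^2\le C\pi_{w,n}\Bigl(R^{-1}+\sum_{i\ge0}\sum_{a,b}2^{-i}|\widehat{\eta_{iab}}(h_w'(0)\xi)|^2\Bigr).
\]
The measures $\eta_{iab}$ depend only on $\omega'$ and the subclass, and they have bounded mass. By \eqref{eq:M} and Lemma~\ref{l:code}(1), their variation on intervals of length $1/R$ is $O(e^{-(\chi-\gamma-2\epsilon)m})$. Sum over $n$, apply \eqref{eq:avg} for fixed $\omega'$, and integrate. The result is $O(R^{-1}+je^{-(\chi-\gamma-2\epsilon)m})$, which is $O(R^{-s})$ for small $\epsilon$.
\end{proof}

\subsubsection*{The singular part}
A \emph{state} $\zeta$ of depth $k$ consists of a word $w$ of length $k$, a block type and an offset $n$. Put $\pi_\zeta=\pi_{w,n}$. A pair $(E,\omega)$ determines an infinite chain of states. By \eqref{eq:pi} and \eqref{eq:sum}, the weights $\beta^{-k}\pi_\zeta$ at different depths are consistent up to a uniform factor. A normalized weak limit is therefore a probability measure $\Q$ on chains with $\Q(\zeta)\asymp\beta^{-k}\pi_\zeta$. By \eqref{eq:pi}, the law of the chain under $\mu_\omega(dE)\,d\theta$ is at most $C\Q$.

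Given a state, the continuations with $\|\Psi_{w,n}\NN\|^2<e^{-\epsilon m}\pi_{w,n}\|\NN\|^2$ have probability $O(e^{-\epsilon m})$. Together with Lemma~\ref{l:LD}, applied on small cylinders, and the Borel--Cantelli lemma, this gives
\begin{equation}\label{eq:dim}
\log\pi_\zeta/\log r_w\to d_\spe(V(E))\qquad\Q\text{-almost surely}.
\end{equation}
The set of $(E,\omega)$ with $\mu_\omega(K_w)<k^{-2}\pi_\zeta$ at depth $k$ has measure $O(k^{-2})$. So almost surely $\mu_\omega$ has local dimension $d_\spe(V(E))$ at $\mu_\omega$-almost every $E$. This justifies the description of $d_\spe$ in the introduction, and shows that $\mu_\omega$ has no atoms.

Now take one set $K$ for each of the $N$ factors, and let $\Q$ be the product measure. At \emph{time} $t\in\mathbb N$, stop each chain at the first state $\zeta_i(t)$ with $r_w\le e^{-t}$. These stopped states are the atoms of a filtration. The process
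\[
X(t)=t+\sum_i\log\pi_{\zeta_i(t)}
\]
has bounded increments, and $X(t)/t\to1-D_\spe(\mathbf E)$ by \eqref{eq:dim}.

\begin{lem}\label{l:crit}
On $\{D_\spe\le1\}$ we have $\sup_tX(t)=\infty$ $\Q$-almost surely.
\end{lem}

\begin{proof}
Otherwise the event $B=\{\sup X\le M,\ X(t)/t\to0\}$ has positive measure for some $M$. Fix a density point of $B$ with $D_\spe=1$, and a small $\epsilon>0$. Let $\zeta$ be its atom at a large time $t_0$, and put $A=\epsilon t_0$. We may assume that $\Q(B\mid\zeta)>1-\epsilon$ and $M-X(t_0)<A/2$. Hence
\begin{equation}\label{eq:rare}
\Q(X\text{ ever gains }A/2\mid\zeta)<\epsilon .
\end{equation}
On $\zeta$ each $V_i$ is within $O(e^{-t_0})$ of its value at the density point. The constants below do not depend on $\epsilon$ or $t_0$. Let $\zeta'\subset\zeta$ be an atom at any time from $t_0$ on.

\emph{Starting from $\zeta'$, $X$ soon moves by $A$.} The logarithm of the unstable derivative is not cohomologous to a constant. So each $\Omega_{V_i}$ has a periodic orbit with exponent $\chi_i'<\chi(V_i)$, and
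\[
\sum_i(\log\beta)/\chi_i'>D_\dos\ge D_\spe=1 .
\]
Follow these orbits for a time $t=O(A)$, along paths with $\|\NN\|^2\le C\beta^{-m}$; such paths exist by \eqref{eq:sum}. Then $X$ drops by at least $ct-C$. Thus, from any atom inside $\zeta$, a drop of $2A$ occurs within time $CA$ with probability at least $e^{-CA}$. Put $T=e^{C_1A}$ with $C_1$ large. Then $X$ stays within $A$ of its starting value for time $T$ with probability at most $1/10$. We take $\epsilon$ so small that $T\le e^{t_0/2}$.

\emph{Starting from $\zeta'$, $X$ gains $A$ within time $T$ with probability at most $1/10$.} Suppose not. Let $\mathbf a$ be an $N$-tuple of infinite prolongations of the words of $\zeta'$, distributed according to the Parry measure. Let $\mathcal S(\mathbf a)$ be the set of $N$-tuples of paths at whose end the gain first reaches $A$, after a time $t\le T$. For such a tuple let $\NN'$ be the tensor product of the $N$ matrices $\NN$. By \eqref{eq:pi},
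\[
\|\NN'\|^2\ge ce^{A-t},\qquad \E_{\mathbf a}\sum_{\mathcal S(\mathbf a)}\|\NN'\|^2\ge c .
\]
Prolong each word of $\zeta$ by $2n_2$ letters, so that its last $n_2$ letters agree with those of $\zeta'$, and then prolong it by $\mathbf a$. Define $\NN''$ with the same paths and scalar factors as $\NN'$, but along the new orbits. After $i$ steps the old and new orbits are at distance $\delta_i=O(\vartheta^{n_2+i}+e^{-t_0})$. In particular, the contraction ratios along them are comparable.

Write $\NN'-\NN''$ as a telescoping sum in which each term has one factor of norm $O(\delta_i)$. By \eqref{eq:sum}, the squared norm of a term is at most $C$ times the sum of the squared norms of its prolongations to a common length. Distinct elements of $\mathcal S(\mathbf a)$ have disjoint sets of prolongations. A second use of \eqref{eq:sum} therefore shows that the term has norm $O(\delta_i)$ in $\ell^2(\mathcal S(\mathbf a))$. Hence
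\[
\sum_{\mathcal S(\mathbf a)}\|\NN'-\NN''\|^2\le C(\vartheta^{n_2}+Te^{-t_0})^2 .
\]
Fix $n_2$ large. Then the tuples with $\|\NN''\|\ge\frac12\|\NN'\|$ still satisfy $\E_{\mathbf a}\sum\|\NN''\|^2\ge c$. For each of them, \eqref{eq:connect} supplies paths over the $2n_2$ inserted steps that match the types and lose only a constant factor in \eqref{eq:pi}. We obtain disjoint events in $\zeta$, of total conditional probability at least $c$, on which $X$ gains $A-C$. For small $\epsilon$ and large $t_0$ this contradicts \eqref{eq:rare}.

Now restart whenever $X$ has moved by $A$ or time $T$ has elapsed. In each round $X$ loses at least $A$ with conditional probability at least $4/5$, and it never gains more than $A+C$. The law of large numbers for martingales gives $\limsup X(t)/t<0$ almost surely on $\zeta$. This contradicts $\Q(B\mid\zeta)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:spec}]
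By Lemmas~\ref{l:conv} and~\ref{l:exp} and a countable covering, the contribution of $\{D_\spe>1\}$ is almost surely absolutely continuous.

For the rest, consider the atoms at which $X\ge M$ for the first time. For such an atom, the image of $\prod K_{w_i}$ under $\mathsf s$ has diameter at most $Ce^{-t}\le Ce^{-M}\prod\pi_{\zeta_i}$. The phases match its types and offsets with probability $O(\prod\beta^{-|w_i|})$. The atoms are disjoint, so the expected Lebesgue measure of $\mathsf s(\{\mathbf E:\sup X>M\})$ is at most
\[
Ce^{-M}\sum\prod_i\beta^{-|w_i|}\pi_{\zeta_i}\le Ce^{-M}.
\]
Thus $\mathsf s(\{\sup X=\infty\})$ is almost surely Lebesgue null. By Lemma~\ref{l:crit}, the contribution of $\{D_\spe\le1\}$ is singular. There are no eigenvalues, because the $\mu_{\omega_i}$ have no atoms.
\end{proof}

\subsection{Proof of Theorem \ref{t:mixed}}

Choose $0<V_-<V_+$ such that $d_\spe>\frac12$ on $[0,V_-]$ and $d_\dos<\frac12$ on $[V_+,\infty)$.

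(1) The set
\[
\mathcal U=\{\lambda:\ \p>1,\ \q>0,\ V_\lambda(\min\Sigma_\lambda)<V_-,\ V_\lambda(\max\Sigma_\lambda)>V_+\}
\]
is open. Let $\lambda_1,\lambda_2\in\mathcal U$. If $E_1+E_2$ is close to the bottom of the spectrum, then each $E_i$ is close to $\min\Sigma_i$, so $D_\dos\ge D_\spe>1$. Near the top, similarly, $D_\spe\le D_\dos<1$. Theorems~\ref{t:dos} and~\ref{t:spec} give the stated types.

Now let $\q=(\p^2-1)\p^{-\alpha}$ and $E=-\p^\alpha-\p^{-\alpha}$. The vector $(-\p^\alpha,1)$ is an eigenvector of $T_0$ and of $T_1$, with eigenvalues $-\p^\alpha$ and $-\p^{\alpha-1}$. Hence $V_\lambda(E)=0$. Any $n$ consecutive $\omega_i$ add up to $n\alpha+O(1)$, so the corresponding solution is bounded and $E\in\Sigma_\lambda$. As $V_\lambda$ is increasing, (A) gives $E=\min\Sigma_\lambda$. Also $\max\Sigma_\lambda\ge\q>0$, so \eqref{eq:V} gives $V_\lambda(\max\Sigma_\lambda)\ge(\p^2-1)^2/(4\p^2)$. Thus $\lambda\in\mathcal U$ for large $\p$.

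(2) By \cite[Lemma~2.5]{FTY}, for every $\Delta>1$ there is a nonempty open set of $\lambda$ for which $\Sigma_\lambda$ has local thickness greater than $\Delta$ at some point $E_0$, and local Hausdorff dimension less than $\frac12$ at an endpoint $E_1$. The second property gives $d_\dos(V_\lambda(E_1))<\frac12$.

The first gives local Hausdorff dimension at least $\log2/\log(2+1/\Delta)$ at $E_0$ \cite[Chapter~4]{PT}. For $V>0$, this dimension is a continuous function of $V$ that is less than $1$ and tends to $0$ at infinity \cite{Y,DEGT}. So $V_\lambda(E_0)<V_-$ if $\Delta$ is large. Choose a Cantor set $K'\subset\Sigma_\lambda$ of thickness greater than $1$ on which $V_\lambda<V_-$.

Reversing the sign of $\q$ reflects both $\Sigma_\lambda$ and $V_\lambda$. Thus $K'\times(-K')$ lies in the open set $\{D_\spe>1\}$, and $(E_1,-E_1)$ lies in the open set $\{D_\spe<1\}$. The support of $\mathbf P$ is $\boldsymbol\Sigma$, so Theorem~\ref{t:spec} gives $K'-K'\subset\sigma_{\rm ac}(\mathbf H)$ and $0\in\sigma_{\rm sc}(\mathbf H)$. By Newhouse's gap lemma \cite{PT}, $K'-K'$ contains a neighborhood of $0$. \qed

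\subsection{Proof of Theorem \ref{t:cont}}

In the coordinates $(\sqrt E\,\phi,\phi')$, both $T_0$ and $T_1$ are within $O(E^{-1/2})$ of the same rotation. So $V_i(E)\to0$ as $E\to\infty$, and $V_i$ is bounded on $\Sigma_i$. By Lemma~\ref{l:P}, $d_\spe(V_i(E))\ge d_*>0$ on $\Sigma_i$, and $d_\spe(V_i(E))>1-d_*$ for large $E$. If $\mathsf s(\mathbf E)$ is large, then so is some $E_i$, and $D_\spe(\mathbf E)>1$ because $N\ge2$. Theorem~\ref{t:spec} gives the first assertion.

Now let $u_0=0$ and $u_1=\lambda$. For $0\le E<\lambda$ we have \cite{DFG14}
\[
V(E)=\frac{\lambda^2}{4(\lambda-E)}\,\frac{\sin^2\sqrt E}{E}\,\sinh^2\sqrt{\lambda-E}.
\]
Comparison with a single square well of width $1$ gives $0\le\min\Sigma\le\tau^2$, where $\tau\in(0,\pi)$ solves $\cos(\tau/2)=\tau/\sqrt\lambda$. For large $\lambda$ we have $\pi-\tau\ge c/\sqrt\lambda$, and hence $V(\min\Sigma)\ge c\sinh^2\sqrt{\lambda-\pi^2}\to\infty$. So if all the couplings are large, then $D_\spe\le D_\dos<1$ whenever $\mathsf s(\mathbf E)$ is near the bottom of the spectrum. Theorem~\ref{t:spec} gives the second assertion. \qed

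\end{document}
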